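\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\YY}{\mathsf Y}
\newcommand{\DIFF}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Per}{Per}

\title{The flow-cut gap of Euclidean space\\ and of the cubic grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
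We show that in dimension $n\ge3$ the max-flow min-cut theorem for several commodities fails by an unbounded factor even when the capacity is uniform. The flow-cut gap of the grid $\{1,\dots,N\}^n$ with unit capacities is at least $(\log N)^{1/8-o(1)}$, and in $\RR^n$ there is a demand that satisfies the cut condition and has no routing of bounded congestion. The obstruction is a metric-valued map of bounded variation with finite range.
\end{abstract}

\tableofcontents

\section{Introduction}

A single commodity can be sent through a network as soon as no cut is too small to carry it \cite{FF}. The same is true in a Euclidean domain, where flows are bounded vector fields and the capacity of a cut is its area \cite{Strang}.

With several commodities, each having its own source and sink, this \emph{cut condition} is still necessary but no longer sufficient. The factor by which the capacities may have to be exceeded is the \emph{flow-cut gap}. On an undirected graph with $m$ vertices it is $O(\log m)$ by \cite{LLR,AR}, and expanders attain this order \cite{LeightonRao}. If the graph is fixed and the capacities are allowed to vary, the worst gap equals the worst $L^1$-distortion of a shortest-path metric on the graph \cite{GNRS}. For planar graphs, the bound $O(\sqrt{\log m})$ of \cite{Rao} has recently been improved to a constant in the preprint \cite{Planar}.

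\medskip

This paper is about the homogeneous medium, in which only the demand can be chosen. Its discrete model is the grid $\{1,\dots,N\}^n$, with capacity one on every edge between nearest neighbours. A demand assigns a number $D(v,v')\ge0$ to each ordered pair of vertices. It satisfies the cut condition if
\begin{equation}\label{eq:cutgrid}
\sum_{v\in S,\ v'\notin S}\big(D(v,v')+D(v',v)\big)\le \#\{\text{edges leaving }S\}\qquad\text{for every set }S\text{ of vertices.}
\end{equation}
A routing splits each amount $D(v,v')$ among paths from $v$ to $v'$, and its congestion is the largest total amount carried by an edge. We write $\Gap(n,N)$ for the least $\Theta$ such that every demand satisfying \eqref{eq:cutgrid} has a routing with congestion at most $\Theta$.

In the continuous model, a demand is a finite non-negative Borel measure $\nu$ on $\RR^n\times\RR^n$, and the cut condition reads
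\begin{equation}\label{eq:cutset}
\nu(E\times E^c)+\nu(E^c\times E)\le\Per(E)\qquad\text{for every bounded smooth open set }E.
\end{equation}
By the coarea formula, and conversely by approximating $\chi_E$ from inside, this is equivalent to
\begin{equation}\label{eq:cutfun}
\int|f(\xi)-f(\xi')|\dd\nu(\xi,\xi')\le\int|\nabla f|\qquad\text{for every }f\in C_c^\infty(\RR^n).
\end{equation}
A routing of $\nu$ is a measure $\pi$ on Lipschitz curves $\gamma\colon[0,1]\to\RR^n$ whose image under $\gamma\mapsto(\gamma_0,\gamma_1)$ is $\nu$. As in \cite{CJS}, its \emph{traffic} is the measure
\[
i_\pi(B)\coloneqq\int\!\!\int_0^1\chi_B(\gamma_\tau)|\dot\gamma_\tau|\dd\tau\dd\pi(\gamma),
\]
and $\pi$ has bounded congestion if $i_\pi$ has a bounded density. Multicommodity flows in a continuum have also been studied under the name of bit threads, and exact min-max theorems are known for particular systems of boundary regions \cite{CHH,HHH}.

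\medskip

For $n\le2$ the numbers $\Gap(n,N)$ are bounded, by \cite{Planar}. For $n\ge3$ one has the general bound $O(n\log N)$. Subdivided expanders fit in the three-dimensional grid, so this order is attained if edges may be deleted. With unit capacities such examples give nothing, because the flow is free to use all the other edges. To our knowledge it was not known whether $\Gap(n,N)$ stays bounded for a fixed $n\ge3$, although we have not found the question singled out in print.

\subsection*{Statement of results}

Our first result shows that the gap is unbounded, and in fact is $(\log N)^{\Theta(1)}$ for each fixed $n\ge3$.

\begin{thm}\label{thm:grid}
There is an absolute constant $c>0$ such that, for all $n\ge3$ and $N\ge3$,
\[
\Gap(n,N)\ge c\Big(\frac{\log N}{\log\log N}\Big)^{1/8}.
\]
\end{thm}

In the continuum, a single demand defeats every constant.

\begin{thm}\label{thm:cont}
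Let $n\ge3$. There is a demand $\nu$ on $[0,1]^n\times[0,1]^n$, with absolutely continuous marginals, that satisfies \eqref{eq:cutset} and has no routing of bounded congestion. Moreover, there is $U\in W^{1,1}(\RR^n;c_0)$ with
\[
\int\|U(\xi)-U(\xi')\|\dd\nu(\xi,\xi')=\infty.
\]
\end{thm}

Thus an inequality of the form \eqref{eq:cutfun} need not pass from scalar functions to Banach-valued maps, with any constant. The failure is confined to the $L^\infty$ norm of the traffic, as the following easier result shows.

\begin{thm}\label{thm:exp}
Let $n\ge2$. Every demand on $[0,1]^n\times[0,1]^n$ satisfying \eqref{eq:cutset} has a routing whose traffic has a density with $\|i_\pi\|_{L^q}\le C(n)\,q$ for all $2\le q<\infty$.
\end{thm}

All three theorems are proved in Section \ref{sec:proofs}. The first two follow from Theorem \ref{thm:block}, which produces a demand together with a simple map, i.e.\ a map of finite range, into a metric space. Simple maps are used to define metric-valued BV in \cite{Ambrosio}, and are tested against measures on curves in \cite{BNP}. The Euclidean form of this test is how we bound congestion from below. The construction has two parts.
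\begin{itemize}
\item[i)] In Section \ref{sec:network} we remove vertical plates from the cube, at $k^2$ scales, and obtain a network with gap of order at least $k$.
\item[ii)] In Section \ref{sec:blocks} we dispose of the obstacles. We encode the network in a simple map without vertical interfaces, and flatten it by a factor $\theta$. Its variation then exceeds that of a flat jump by $O(k^6\theta^2)$, while the interiors of its cells support a demand of order $\theta$. Hence we can insert small copies of the map in its own interfaces $1/\theta$ times, at bounded total cost.
\end{itemize}
The network in i) is a version of the diamond-fold of Lee and Sidiropoulos \cite{LS}, shaped like the slit domains of \cite{Merenkov}. Its analysis follows the principle of \cite{CK,LS} that cuts are nearly flat at most scales; see \cite{Coding} for another recent multiscale cut inequality. The target space in ii) is obtained by the usual recursive replacement of edges \cite{GNRS,LeeRag}, and playing a linear gain against a quadratic cost is a familiar device, used for instance in \cite{Schioppa}. The proofs below do not rely on the results of these papers.

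We do not determine the correct exponent in Theorem \ref{thm:grid}, which lies between $1/8$ and $1$.

\section{Preliminaries}

\subsection{Notation}

The letters $C,c$ denote positive absolute constants, whose values may differ at each occurrence. For a measure $\nu$ on pairs of points and a map $u$ into a metric space $(\YY,\rho)$, we set
\[
\nu[u]\coloneqq\int\rho(u(\xi),u(\xi'))\dd\nu(\xi,\xi').
\]
We write $\|\cdot\|$ for the supremum norm on $\RR^m$ or $c_0$, and for the corresponding operator norm of a differential.

The coordinates of $\RR^3$ are $x,y,t$, and $t$ is called vertical. We use both groupings
\[
p=(x,t)\ \text{ and }\ y\quad\text{in Section \ref{sec:network}},\qquad z=(x,y)\ \text{ and }\ t\quad\text{in Section \ref{sec:blocks}}.
\]
If $S$ is a square, $\alpha S$ is the concentric square with $\alpha$ times the side. Throughout, $Q\coloneqq(-2,2)^3$.

\subsection{Simple maps and blocks}

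A map $u\colon Q\to\YY$ is \emph{simple} if $\YY$ is a finite metric space and $Q$ is, up to a null set, a finite union of open convex polyhedra on each of which $u$ is constant. The planar pieces across which $u$ changes value are its \emph{interfaces}. The \emph{jump} of an interface is the distance between the two values. The variation $|\DIFF u|(Q)$ is the sum, over all interfaces, of jump times area.

\begin{defn}
Let $\delta\in(0,1]$. A \emph{$\delta$-block} is a pair $(u,\nu)$ with the following properties.
\begin{itemize}
\item[i)] The map $u\colon Q\to\YY$ is simple. There are two points $o_-,o_+\in\YY$ at distance $1$, called \emph{poles}, such that $u=o_\pm$ on $\{\pm t>0\}$ outside a compact subset of $Q$.
\item[ii)] The measure $\nu$ is a demand on $Q\times Q$ with absolutely continuous marginals. For $\nu$-a.e.\ $(\xi,\xi')$, the balls $B_\delta(\xi)$ and $B_\delta(\xi')$ lie in $Q$, and $u$ is constant on each of them.
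\end{itemize}
We denote by $\Cut(\nu)$ the least constant such that $\nu[f]\le\Cut(\nu)\int_Q|\nabla f|$ for all $f\in C^1(\RR^3)$.
\end{defn}

Along almost every vertical line the jumps of $u$ add up to at least $1$. Hence $|\DIFF u|(Q)\ge16$ for every block.

\begin{lem}\label{lem:smooth}
Let $(u,\nu)$ be a $\delta$-block. There are $m\in\mathbb N$ and $U\in C_c^\infty((-3,3)^3;\RR^m)$ such that
\[
\nu[U]=\nu[u],\qquad\int\|\nabla U\|\le4|\DIFF u|(Q),
\]
and $U$ is constant on each of $B_{\delta/2}(\xi)$, $B_{\delta/2}(\xi')$ for $\nu$-a.e.\ $(\xi,\xi')$.
\end{lem}

\begin{proof}
Embed $\YY$ isometrically in $(\RR^m,\|\cdot\|)$, sending $o_-$ to $0$, and extend $u$ by $0$ outside $Q$. This adds interfaces of jump $1$ and total area $48\le3|\DIFF u|(Q)$. Now convolve with a mollifier supported in $B_{\delta/2}(0)$.
\end{proof}

\section{A network inside the cube}\label{sec:network}

Fix an integer $k\ge2$ and put
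\begin{equation}\label{eq:param}
L\coloneqq k^2,\quad b\coloneqq64k^2,\quad\Lambda\coloneqq bk,\quad s_j\coloneqq b^{-2j},\quad r_j\coloneqq s_j/k,\quad h\coloneqq s_L/\Lambda.
\end{equation}
Divide $[0,1]^3$ into closed \emph{mesh cubes} of side $h$. We write $c_A$ for the centre of the mesh cube $A$, and $A\sim A'$ if $A$ and $A'$ share a face.

\subsection{Construction}

For $1\le j\le L$, let $\mathcal D_j$ be the family of closed squares of the grid $s_j\ZZ^2$ in the $p$-plane. Define
\[
G_j\coloneqq\Big\{p:\dist\Big(p,\bigcup_{S\in\mathcal D_j}\partial S\Big)<\frac{s_j}b\Big\},\qquad
F_j\coloneqq([0,1]^2\cap G_j)\setminus\bigcup_{i<j}G_i,
\]
\[
\cS_j\coloneqq\Big\{S\in\mathcal D_j:3S\subseteq[0,1]^2\setminus\bigcup_{i<j}G_i\Big\},\qquad
E_j\coloneqq\bigcup_{S\in\cS_j}\tfrac12S.
\]
The sets $F_j$ are pairwise disjoint. A square of $\mathcal D_j\setminus\cS_j$ contained in $[0,1]^2$ lies within distance $s_j$ of $\partial[0,1]^2$, or within distance $2s_i/b$ of the grid lines of some generation $i<j$. These squares have total area at most $4s_j+8L/b\le1/2$, so $|E_j|\ge1/8$.

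In the variable $y$, define
\[
T_j\coloneqq\{y:\dist(y,r_j\ZZ)<r_j/b\},\qquad Z\coloneqq[0,1]\setminus\bigcup_{j=1}^LT_j,\qquad Z_j\coloneqq Z\cap(Z-r_j).
\]
Then $|Z|\ge1-2L/b=31/32$, so $|Z_j|\ge1/2$. For $i<j$ the components of $T_i$ are longer than $r_j$, and therefore
\begin{equation}\label{eq:segment}
[y,y+r_j]\cap T_i=\varnothing\qquad\text{whenever }y\in Z_j\text{ and }i<j.
\end{equation}
Up to null sets, all the sets above are unions of squares or intervals of the grid of side $h$, and each $r_j$ is a multiple of $h$.

Let $\omega\colon\RR\to[0,1]$ be the continuous $2$-periodic function that is $0$ on $[\frac1b,1-\frac1b]$, is $1$ on $[1+\frac1b,2-\frac1b]$, and is affine on the remaining intervals. Define $\psi\colon\RR^3\to\RR^L$ by
\[
\psi_j(p,y)\coloneqq\dist(p,G_1\cup\dots\cup G_j)\,\omega(y/r_j).
\]
The first factor is at most $s_j/2$. Hence, for the supremum norm,
\begin{equation}\label{eq:psi}
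\psi\text{ is $1$-Lipschitz in $p$, is $\Lambda$-Lipschitz in $y$, and vanishes for }t\in\{0,1\}.
\end{equation}

The vertices of our network are the mesh cubes on which $\psi$ does not depend on $y$. We call this family $\cA$. It contains every mesh cube lying in one of the sets
\begin{equation}\label{eq:good}
[0,1]^2\times Z,\qquad\overline{F_j}\times\Big([0,1]\setminus\bigcup_{i<j}T_i\Big),\quad 1\le j\le L.
\end{equation}
Indeed, $\omega(y/r_i)$ is constant on any interval that misses $T_i$, and $\psi_i(p,y)=0$ if $p\in\overline{F_j}$ and $i\ge j$. For $g\colon\cA\to\RR$ we put
\[
\cV(g)\coloneqq h^2\sum_{\{A,A'\}\subseteq\cA,\ A\sim A'}|g_A-g_{A'}|.
\]

Finally we define the demand. If $A\subseteq E_j\times Z_j$ is a mesh cube and $A'$ is its translate by $r_j$ in the direction $y$, then $A,A'\in\cA$ and we set $w_{AA'}\coloneqq h^3/(Ls_j)$. All other weights are zero. For such a pair the first factor of $\psi_j$ is at least $s_j/4-s_j/b\ge s_j/8$, while the second is $0$ on one cube and $1$ on the other. Thus $\|\psi(c_A)-\psi(c_{A'})\|\ge s_j/8$, which gives
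\begin{equation}\label{eq:gain}
\sum_{A,A'}w_{AA'}\|\psi(c_A)-\psi(c_{A'})\|\ge2^{-7},\qquad
\|\psi(c_A)-\psi(c_{A'})\|\ge\frac{\Lambda h}8\ \text{ if }w_{AA'}>0.
\end{equation}

\subsection{Comparison of planar BV-functions}

For a smooth function $v$ on a square $S$, define its excess by
\[
\Exc_S(v)\coloneqq\int_S|\nabla v|-\Big|\int_S\nabla v\Big|\ge0.
\]
Two functions with small excess that are close on $\partial S$ are close in $S$. This is the step where it matters that the functions are scalar.

\begin{lem}\label{lem:square}
Let $v_1,v_2$ be smooth functions on a closed square $S$ of side $s$. Then
\[
\frac1s\int_S|v_1-v_2|\le C\int_{\partial S}|v_1-v_2|+C\sum_{i=1,2}\Big(\frac1k\int_S|\nabla v_i|+k\Exc_S(v_i)\Big).
\]
\end{lem}

\begin{proof}
Write $m_i\coloneqq\int_S\nabla v_i=|m_i|e_i$ with $|e_i|=1$. Every $V\in\RR^2$ satisfies
\[
\big|V-|V|e_i\big|=\sqrt{2|V|(|V|-V\cdot e_i)}\le\frac{|V|}k+k(|V|-V\cdot e_i).
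\]
Therefore $\int_S\big|\nabla v_i-|\nabla v_i|e_i\big|\le R_i$, where $R_i\coloneqq k^{-1}\int_S|\nabla v_i|+k\Exc_S(v_i)$. Let $e$ be a unit vector orthogonal to $e_1$. Then $\int_S|\partial_ev_1|\le R_1$ and
\[
\int_S|\partial_ev_2|\le R_2+|e_2\cdot e|\int_S|\nabla v_2|\le R_2+\Exc_S(v_2)+|m_2\cdot e|.
\]
By the divergence theorem, $|m_2\cdot e|=|(m_2-m_1)\cdot e|\le\int_{\partial S}|v_1-v_2|$. To finish, integrate along the lines parallel to $e$, which gives
\[
\int_S|v_1-v_2|\le\sqrt2\,s\Big(\int_{\partial S}|v_1-v_2|+\int_S|\partial_e(v_1-v_2)|\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:plane}
To every $g\in L^1_{\rm loc}(\RR^2)$ with $|\DIFF g|(\RR^2)<\infty$ one can assign numbers $\Phi_1(g),\dots,\Phi_L(g)\ge0$ so that
\begin{equation}\label{eq:sumPhi}
\sum_{j=1}^L\Phi_j(g)\le Ck\,|\DIFF g|(\RR^2),
\end{equation}
and so that any two such functions $g,\tilde g$ satisfy, for every $j$,
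\begin{equation}\label{eq:compare}
\frac1{s_j}\int_{E_j}|g-\tilde g|\le\Phi_j(g)+\Phi_j(\tilde g)+\frac{Cb}{s_j}\int_{F_j}|g-\tilde g|.
\end{equation}
\end{lem}

\begin{proof}
For $0\le j\le L$, let $K_j$ be a fixed standard mollifier, rescaled to have radius $s_j/(2b)$. Put
\[
\kappa_j\coloneqq K_j*\dots*K_L,\qquad g_j\coloneqq\kappa_j*g.
\]
The probability density $\kappa_j$ is supported in $B_{s_j/b}(0)$ and is bounded by $C(b/s_j)^2$. With a sufficiently large absolute constant $C_0$, we set
\[
\Phi_j(g)\coloneqq C_0\Big(\frac1k|\DIFF g|(\RR^2)+k\sum_{S\in\mathcal D_j}\Exc_S(g_j)\Big).
\]

\noindent\textbf{Step 1: proof of \eqref{eq:sumPhi}.} Two translates of $K_{j-1}$ by points of the same square $S\in\mathcal D_j$ differ in $L^1$ by at most $Cbs_j/s_{j-1}=C/b$. Consequently
\[
\big\|K_{j-1}*(\chi_S\nabla g_j)\big\|_{L^1}\le\Big|\int_S\nabla g_j\Big|+\frac Cb\int_S|\nabla g_j|.
\]
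We sum over $S$, and use $\nabla g_{j-1}=K_{j-1}*\nabla g_j$ and $\int|\nabla g_j|\le|\DIFF g|(\RR^2)$, to get
\[
\sum_{S\in\mathcal D_j}\Exc_S(g_j)\le\int|\nabla g_j|-\int|\nabla g_{j-1}|+\frac Cb|\DIFF g|(\RR^2).
\]
As $L\le b$, the sum of the right-hand sides over $j=1,\dots,L$ is at most $C|\DIFF g|(\RR^2)$. Since $L/k=k$, this proves \eqref{eq:sumPhi}.

\medskip\noindent\textbf{Step 2: proof of \eqref{eq:compare}.} We have $\|g-g_j\|_{L^1}\le(s_j/b)|\DIFF g|(\RR^2)$, and likewise for $\tilde g$. As $b\ge k$, we may replace $g,\tilde g$ by $g_j,\tilde g_j$ on the left of \eqref{eq:compare}. Apply Lemma \ref{lem:square} on each $S\in\cS_j$ and sum. It remains to bound
\[
\sum_{S\in\cS_j}\int_{\partial S}|g_j-\tilde g_j|\le\int_{\RR^2}|g-\tilde g|(p')\Big(\sum_{S\in\cS_j}\int_{\partial S}\kappa_j(p-p')\dd\mathcal H^1(p)\Big)\dd p'.
\]
The expression in brackets is at most $Cb/s_j$. It vanishes unless $\dist(p',\partial S)<s_j/b$ for some $S\in\cS_j$, and in that case $p'\in G_j\cap3S\subseteq F_j$.
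\end{proof}

\subsection{The cut inequality}

\begin{prop}\label{prop:network}
Every $g\colon\cA\to\RR$ satisfies
\begin{equation}\label{eq:network}
\sum_{A,A'}w_{AA'}|g_A-g_{A'}|\le\frac Ck\,\cV(g).
\end{equation}
\end{prop}

\begin{proof}
View $g$ as a function that is constant on each cube of $\cA$. By \eqref{eq:good}, the slice $g^y\coloneqq g(\cdot,y)$ is defined on the whole unit square for a.e.\ $y\in Z$. Extend it to $\RR^2$ by its mean value. The trace and Poincar\'e inequalities give $|\DIFF g^y|(\RR^2)\le C|\DIFF g^y|((0,1)^2)$, and hence
\[
\int_Z|\DIFF g^y|(\RR^2)\dd y\le C\cV(g).
\]
By \eqref{eq:compare}, the left-hand side of \eqref{eq:network}, multiplied by $L$, is
\[
\sum_j\frac1{s_j}\int_{Z_j}\!\int_{E_j}|g^{y+r_j}-g^y|\dd p\dd y
\le2\int_Z\sum_j\Phi_j(g^y)\dd y+\sum_j\frac{Cb}{s_j}\int_{Z_j}\!\int_{F_j}|g^{y+r_j}-g^y|\dd p\dd y.
\]
The first term on the right is at most $Ck\cV(g)$, by \eqref{eq:sumPhi}.

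For a.e.\ $(p,y)\in F_j\times Z_j$, the segment from $(p,y)$ to $(p,y+r_j)$ runs through cubes of $\cA$, by \eqref{eq:segment} and \eqref{eq:good}. So $|g^{y+r_j}(p)-g^y(p)|$ is at most the sum of the jumps of $g$ across the faces met by this segment. A given face is met only for $y$ in a set of length at most $r_j$. It is met for at most one index $j$, because the sets $F_j$ are disjoint. Since $br_j/s_j=64k$, the second term is also at most $Ck\cV(g)$. We conclude by dividing by $L=k^2$.
\end{proof}

\section{Removing the obstacles}\label{sec:blocks}

We keep the notation \eqref{eq:param}, assume from now on that $k$ exceeds a suitable absolute constant $k_0$, and put
\[
\theta\coloneqq\Lambda^{-2},\qquad h'\coloneqq h/\Lambda.
\]

\subsection{A simple map with almost flat interfaces}

\begin{prop}\label{prop:cell}
There exist $\lambda\in(0,1)$ with $\log(1/\lambda)\le Ck^2\log k$, a $\lambda$-block $(v,\mu)$, a Borel set $W\subseteq Q$, and finitely many disjoint open cubes $Q_\alpha\subseteq Q$ of side $4\lambda$, not necessarily parallel to the axes, with the following properties.
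\begin{itemize}
\item[\rm i)] $|\DIFF v|(Q)\le16(1+C\theta)$ and $\mu[v]\ge c$.
\item[\rm ii)] The measure $\mu$ is concentrated on $W\times W$, and every $f\in C^1(\RR^3)$ satisfies
\begin{equation}\label{eq:cell}
\mu[f]\le\frac Ck\Big(\int_Q|\nabla f|+\frac1\theta\int_W|\nabla f|\Big).
\end{equation}
\item[\rm iii)] Each $Q_\alpha$ has distance at least $\lambda$ from $W$. It is halved by an interface of $v$ parallel to one of its faces, and $v$ is constant on either half. If $\rho_\alpha$ is the jump of this interface, then
\begin{equation}\label{eq:cover}
1-12\theta\le\lambda^2\sum_\alpha\rho_\alpha\le\tfrac1{16}|\DIFF v|(Q).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1: tiles and levels.} Divide the horizontal square $[-2,2]^2$ into squares of side $h'$, and cut each of them in two by its diagonal of slope one. In this proof, ``triangle'' and ``vertex'' refer to this triangulation.

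For $0\le m<1/h$, the $m$-th \emph{layer} consists of the mesh cubes contained in $\{mh\le t\le(m+1)h\}$. To each layer we attach two kinds of \emph{tiles}. Every tile is a set of vertices, and tiles attached to different layers are regarded as distinct.
\begin{itemize}
\item A \emph{large tile} $a$ consists of the vertices in a closed rectangle $R_a$. Here $R_a$ is the horizontal projection of a cube $A\in\cA$ of the layer, or of the union of two cubes $A\sim A'$ of the layer that both belong to $\cA$. In the first case we write $a=a(A)$.
\item A \emph{small tile} is a single vertex. There is one for every vertex.
\end{itemize}
Colour the large tiles by their shape and by their lower left corner modulo $3h$, using $27$ colours. Colour the small tiles by their position modulo $2h'$, using $4$ further colours. A tile of layer $m$ and colour $q\in\{1,\dots,31\}$ has \emph{level} $31m+q$. The levels run from $1$ to $H-1$, where $H\coloneqq31/h+1$. By the choice of the colours,
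\begin{equation}\label{eq:colour}
\text{no triangle has vertices in two different tiles of the same level.}
\end{equation}

For a vertex $z$ and a level $i$, define a thickness $\tau_i(z)$ as follows. It is $0$ if $z$ is in no tile of level $i$, and $h/31$ if $z$ is in a large tile of level $i$. In each layer $z$ belongs to exactly one small tile. We choose the thickness at that level so that the $31$ thicknesses of the layer add up to $h$. It is then at least $4h/31$.

Let $\zeta(z)\coloneqq\min\{1,(3-2|z|_\infty)_+\}$. For $0\le i\le H-1$, let $\varphi_i$ be the function that is affine on each triangle and satisfies
\[
\varphi_i(z)=\zeta(z)\sum_{1\le i'\le i}\tau_{i'}(z)\qquad\text{at every vertex }z.
\]
Then $0=\varphi_0\le\varphi_1\le\dots\le\varphi_{H-1}\le1$. If the level $i$ belongs to layer $m$, the sum above lies in $[mh,(m+1)h]$ at every vertex. Hence
\begin{equation}\label{eq:slope}
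|\nabla\varphi_i|\le C(1+h/h')\le C\Lambda.
\end{equation}
In particular the functions $\theta\varphi_i$ are $1$-Lipschitz, provided $k_0$ is large.

\medskip\noindent\textbf{Step 2: the map $v$.} Let $\YY$ consist of the tiles and of two poles $o_-$ and $o_+$, to which we give the levels $0$ and $H$. Join two tiles by an edge if some triangle has a vertex in each of them, and join each pole to every other point. An edge between levels $i$ and $i'$ gets length $|i-i'|/H$, which is positive by \eqref{eq:colour}. Let $\rho$ be the shortest-path metric. The level divided by $H$ is a $1$-Lipschitz function, so every edge is a shortest path. In particular $\rho(o_-,o_+)=1$.

For $z$ in the interior of a triangle $\Delta$, define
\[
v(z,t)\coloneqq\begin{cases}
o_-&\text{if }t<0,\\
\text{the tile of level $i$ containing a vertex of }\Delta&\text{if }\theta\varphi_{i-1}(z)<t<\theta\varphi_i(z),\\
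o_+&\text{if }t>\theta\varphi_{H-1}(z).
\end{cases}
\]
The tile in the middle line exists because $\varphi_{i-1}(z)<\varphi_i(z)$, and it is unique by \eqref{eq:colour}. The map $v$ is simple, and equals $o_\pm$ on $\{\pm t>0\}$ outside $[-\frac32,\frac32]^2\times[0,\theta]$.

There are no vertical interfaces. Indeed, if $\varphi_{i-1}<\varphi_i$ somewhere on the common side of two triangles, then an endpoint of that side lies in a tile of level $i$, and this tile is used over both triangles. So the interfaces over $\Delta$ are the distinct graphs among those of the functions $\theta\varphi_i|_\Delta$. The two values along such an interface are joined by an edge. Therefore
\begin{equation}\label{eq:sumjumps}
\text{the jumps of the interfaces over each triangle add up to }1.
\end{equation}
By \eqref{eq:slope}, each of these interfaces has area at most $(1+C\theta^2\Lambda^2)|\Delta|=(1+C\theta)|\Delta|$. This gives $|\DIFF v|(Q)\le16(1+C\theta)$.

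\medskip\noindent\textbf{Step 3: a lower bound for $\rho$.} Define $\Psi\colon\YY\to\RR^L$ by $\Psi(o_\pm)\coloneqq0$ and $\Psi(a)\coloneqq\psi(z_a,i/H)$, where $i$ is the level of the tile $a$ and $z_a$ is any chosen vertex of $a$. We claim that $\Psi$ is $C$-Lipschitz.

If $a$ belongs to layer $m$, then $|i/H-mh|\le2h$. By \eqref{eq:psi}, $\psi$ is $1$-Lipschitz in $t$ everywhere, and is $1$-Lipschitz on each cube of $\cA$. So $\psi(\cdot,i/H)$ oscillates by at most $Ch$ on $a$. It oscillates by at most $(1+\Lambda)h'\le2h$ on any triangle. For an edge between tiles $a,a'$ of levels $i\ne i'$, it follows that
\[
\|\Psi(a)-\Psi(a')\|\le Ch+\frac{|i-i'|}H\le C\rho(a,a'),
\]
because $h\le32/H$. For the edges at the poles, \eqref{eq:psi} gives $\|\Psi(a)\|\le\min\{i/H,1-i/H\}$. This proves the claim.

We also have $\|\Psi(a(A))-\psi(c_A)\|\le Ch$ for $A\in\cA$. If $k_0$ is large, the second inequality in \eqref{eq:gain} absorbs this error, and the first one yields
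\begin{equation}\label{eq:gain2}
\sum_{A,A'}w_{AA'}\,\rho(a(A),a(A'))\ge c.
\end{equation}

\medskip\noindent\textbf{Step 4: the demand $\mu$.} Let $a$ be a large tile of level $i$. On $R_a$ we have $\zeta=1$ and $\varphi_i-\varphi_{i-1}=h/31$. Define the \emph{core} of $a$ as the middle third
\[
W_a\coloneqq\Big\{(z,t):z\in R_a,\ \frac{\theta h}{93}<t-\theta\varphi_{i-1}(z)<\frac{2\theta h}{93}\Big\}.
\]
The cores are pairwise disjoint, and we let $W$ be their union. The triangles with a vertex in $a$ cover the $h'/2$-neighbourhood of $R_a$. Moreover $\theta h\le h'$, and $\theta\varphi_{i-1},\theta\varphi_i$ are $1$-Lipschitz. Hence
\begin{equation}\label{eq:clear}
v=a\quad\text{on the $c\theta h$-neighbourhood of }W_a.
\end{equation}
Let $\mu_A$ be the uniform probability measure on $W_{a(A)}$, and set
\[
\mu\coloneqq\sum_{A,A'}w_{AA'}\,\mu_A\otimes\mu_{A'}.
\]
Then \eqref{eq:gain2} says that $\mu[v]\ge c$, which completes the proof of i).

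\medskip\noindent\textbf{Step 5: proof of \eqref{eq:cell}.} The shear $(z,t)\mapsto(z,t-\theta\varphi_{i-1}(z))$ preserves volume, is $2$-bi-Lipschitz, and maps $W_a$ onto a box of diameter at most $Ch$ and volume at least $c\theta h^3$. Let $f_a$ be the mean of $f$ on $W_a$. The Poincar\'e inequality for boxes gives
\begin{equation}\label{eq:poinc}
\frac1{|W_a|}\int_{W_a}|f-f_a|\le\frac C{\theta h^2}\int_{W_a}|\nabla f|.
\end{equation}
Put $g_A\coloneqq\int f\dd\mu_A=f_{a(A)}$ and $\hat A\coloneqq\{(z,\theta t):(z,t)\in A\}$. The measure $\mu_A$ is concentrated on $\hat A$, and its horizontal projection is the uniform probability on $R_{a(A)}$.

Let $A\sim A'$ be cubes of $\cA$. If one lies above the other, integration along vertical segments gives
\[
h^2|g_A-g_{A'}|\le\int_{\hat A\cup\hat A'}|\partial_tf|.
\]
Otherwise they lie in the same layer and their union defines a large tile $a$. Again by vertical integration, $g_A$ differs from the mean of $f$ on $W_a\cap\hat A$ by at most $h^{-2}\int_{\hat A}|\partial_tf|$, and the same holds for $A'$. The sets $W_a\cap\hat A$ and $W_a\cap\hat A'$ are the two halves of $W_a$, so \eqref{eq:poinc} gives
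\[
h^2|g_A-g_{A'}|\le\int_{\hat A\cup\hat A'}|\partial_tf|+\frac C\theta\int_{W_a}|\nabla f|.
\]
Summing over all pairs, we obtain
\begin{equation}\label{eq:Vg}
\cV(g)\le C\int_Q|\nabla f|+\frac C\theta\int_W|\nabla f|.
\end{equation}
Next, \eqref{eq:network} for the indicator of a single cube $A$ shows that $\sum_{A'}(w_{AA'}+w_{A'A})\le Ch^2/k$. By the triangle inequality,
\[
\mu[f]\le\sum_{A,A'}w_{AA'}|g_A-g_{A'}|+\frac{Ch^2}k\sum_A\int|f-g_A|\dd\mu_A.
\]
We bound the first sum by \eqref{eq:network} and \eqref{eq:Vg}, and the second by \eqref{eq:poinc}. This proves \eqref{eq:cell}.

\medskip\noindent\textbf{Step 6: the cubes $Q_\alpha$.} For a triangle $\Delta$, let $\Delta_1$ and $\Delta_2$ be the sets where all three barycentric coordinates are at least $\theta$ and at least $2\theta$, respectively. Then
\[
|\Delta_2|=(1-6\theta)^2|\Delta|\ge(1-12\theta)|\Delta|,\qquad\dist(\Delta_2,\partial\Delta_1)\ge c\theta h'.
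\]
At a vertex, a non-zero value of $\zeta$ is at least $h'$, and a non-zero thickness is at least $h/31$. The heights of two distinct interfaces over $\Delta$ thus differ by an affine function of constant sign, whose modulus is at least $\theta hh'/31$ at some vertex. Over $\Delta_1$ they differ by at least $\theta^2hh'/31$.

Let $\lambda\coloneqq c_1\theta^2hh'$, where $c_1$ is a small absolute constant. Tile the plane of each interface over $\Delta$ by squares of side $4\lambda$, and keep the squares that contain a point lying over $\Delta_2$. For each square kept, let $Q_\alpha$ be the open cube of which it is the middle section.

The interfaces have slope at most $1$. So, if $c_1$ is small, each cube lies over $\Delta_1$ and meets only its own interface, and cubes of different interfaces are disjoint. By \eqref{eq:clear} the cubes have distance at least $\lambda$ from $W$, and $(v,\mu)$ is a $\lambda$-block. The squares kept lie in their interface and cover its part over $\Delta_2$, so \eqref{eq:sumjumps} gives \eqref{eq:cover}. Finally, $\log(1/\lambda)\le Ck^2\log k$ by \eqref{eq:param}.
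\end{proof}

\subsection{Iteration}

The large coefficient $1/\theta$ in \eqref{eq:cell} only affects the set $W$, which stays away from the cubes $Q_\alpha$. For this reason it does not accumulate when the construction is repeated inside these cubes.

\begin{thm}\label{thm:block}
For every integer $k\ge k_0$ there is a $\delta$-block $(u,\nu)$ with
\[
|\DIFF u|(Q)\le C,\qquad\nu[u]\ge c,\qquad\Cut(\nu)\le\frac Ck,\qquad\log\frac1\delta\le Ck^8\log k.
\]
\end{thm}

\begin{proof}
Take $v,\mu,W,\lambda,Q_\alpha,\rho_\alpha$ from Proposition \ref{prop:cell}. Let $\sigma_\alpha$ be a similarity of ratio $\lambda$ that maps $Q$ onto $Q_\alpha$ and $Q\cap\{t=0\}$ into the interface of $v$. We construct $\lambda^j$-blocks $(u_j,\nu_j)$ with targets $\YY_j$ by induction, starting from $u_0\coloneqq o_\pm$ on $\{\pm t>0\}$ and $\nu_0\coloneqq0$.

\medskip\noindent\textbf{Step 1: the inductive construction.} For each $\alpha$, take a copy of $\YY_j$ with all distances multiplied by $\rho_\alpha$. Attach it to the target $\YY$ of $v$, by identifying its poles $o_\pm$ with the values of $v$ on $\sigma_\alpha(Q\cap\{\pm t>0\})$. Let $\YY_{j+1}$ be the resulting space, with the shortest-path metric and with the poles of $\YY$. The two points of attachment are at distance $\rho_\alpha$ both in $\YY$ and in the copy. Hence no path is shortened by leaving one of the pieces and returning to it, and every piece embeds isometrically in $\YY_{j+1}$.

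Let $u_{j+1}\coloneqq u_j\circ\sigma_\alpha^{-1}$ on $Q_\alpha$, with values in the $\alpha$-th copy, and $u_{j+1}\coloneqq v$ elsewhere. Put
\[
\nu_{j+1}\coloneqq\theta\mu+\lambda^2\sum_\alpha(\sigma_\alpha\times\sigma_\alpha)_*\nu_j.
\]
Since $\dist(W,Q_\alpha)\ge\lambda$, the pair $(u_{j+1},\nu_{j+1})$ is a $\lambda^{j+1}$-block.

\medskip\noindent\textbf{Step 2: three recursions.} The maps $u_{j+1}$ and $v$ agree near each $\partial Q_\alpha$. Using \eqref{eq:cover} and $|\DIFF u_j|(Q)\ge16$, we get
\begin{equation}\label{eq:rec1}
\begin{split}
|\DIFF u_{j+1}|(Q)&=|\DIFF v|(Q)+\lambda^2\sum_\alpha\rho_\alpha\big(|\DIFF u_j|(Q)-16\big)\\
&\le\tfrac1{16}|\DIFF v|(Q)\,|\DIFF u_j|(Q)\le(1+C\theta)|\DIFF u_j|(Q).
\end{split}
\end{equation}
Since $u_{j+1}=v$ on $W$, \eqref{eq:cover} also gives
\begin{equation}\label{eq:rec2}
\nu_{j+1}[u_{j+1}]=\theta\mu[v]+\lambda^2\sum_\alpha\rho_\alpha\,\nu_j[u_j]\ge c\theta+(1-12\theta)\,\nu_j[u_j].
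\end{equation}
Finally, let $f\in C^1(\RR^3)$. A change of variables gives $\lambda^2\int_Q|\nabla(f\circ\sigma_\alpha)|=\int_{Q_\alpha}|\nabla f|$. If $C_1$ denotes the constant in \eqref{eq:cell}, then
\[
\nu_{j+1}[f]\le\frac{C_1\theta}k\int_Q|\nabla f|+\frac{C_1}k\int_W|\nabla f|+\Cut(\nu_j)\sum_\alpha\int_{Q_\alpha}|\nabla f|.
\]
The sets $W$ and $Q_\alpha$ are pairwise disjoint, so
\begin{equation}\label{eq:rec3}
\Cut(\nu_{j+1})\le\frac{C_1\theta}k+\max\Big\{\frac{C_1}k,\Cut(\nu_j)\Big\}.
\end{equation}

\medskip\noindent\textbf{Conclusion.} We stop at $J\coloneqq1/\theta=\Lambda^2$. By \eqref{eq:rec1}, \eqref{eq:rec2} and \eqref{eq:rec3},
\[
|\DIFF u_J|(Q)\le16e^C,\qquad\nu_J[u_J]\ge c(1-12\theta)^{1/\theta},\qquad\Cut(\nu_J)\le\frac{2C_1}k.
\]
The middle bound is at least a positive absolute constant. With $\delta\coloneqq\lambda^J$ we have $\log(1/\delta)\le C\Lambda^2k^2\log k\le Ck^8\log k$.
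\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Let first $n=3$. Take $(u,\nu)$ and $\delta$ from Theorem \ref{thm:block}, and $U$ from Lemma \ref{lem:smooth}. After multiplying $\nu$ by $k/C$, we have
\begin{equation}\label{eq:normal}
\Cut(\nu)\le1,\qquad\nu[U]\ge ck,\qquad\int\|\nabla U\|\le C.
\end{equation}
Let $N\ge16/\delta$ and $\ell\coloneqq4/N$. Divide $Q$ into cubes $I_v$ of side $\ell$, indexed by $v\in\{1,\dots,N\}^3$, and set
\[
D(v,v')\coloneqq\ell^{-2}\nu(I_v\times I_{v'}).
\]
For a set $S$ of vertices, the variation in $Q$ of the indicator of $\bigcup_{v\in S}I_v$ is $\ell^2$ times the number of edges leaving $S$. This indicator is an a.e.\ limit in $Q$ of functions $f\in C^1(\RR^3)$ for which $\int_Q|\nabla f|$ tends to that variation. The marginals of $\nu$ are absolutely continuous, so $\Cut(\nu)\le1$ and Fatou's lemma give \eqref{eq:cutgrid}.

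Let $U_v$ be the mean of $U$ on $I_v$. Since $\|U(\cdot+\ell e)-U\|_{L^1}\le\ell\int\|\nabla U\|$ for each coordinate vector $e$, we have
\[
\sum_{\text{edges }vv'}\|U_v-U_{v'}\|\le3\ell^{-2}\int\|\nabla U\|\le C\ell^{-2}.
\]
The cubes $I_v$ have diameter less than $\delta/2$. So $U$ is constant on each cube charged by a marginal of $\nu$, and
\[
\sum_{v,v'}D(v,v')\|U_v-U_{v'}\|=\ell^{-2}\nu[U]\ge ck\ell^{-2}.
\]
If $D$ has a routing of congestion $\Theta$, the triangle inequality along its paths shows that the last sum is at most $\Theta$ times the previous one. Thus $\Gap(3,N)\ge ck$.

For $n>3$, place a copy of $D$ in each of the $N^{n-3}$ subgrids obtained by fixing the last $n-3$ coordinates. These subgrids have no edge in common, so \eqref{eq:cutgrid} still holds. Let $U_v$ depend only on the first three coordinates. Then both sums above are multiplied by $N^{n-3}$, and again $\Gap(n,N)\ge ck$.

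The only restrictions were $k\ge k_0$ and $N\ge16/\delta$, and the latter holds once $\log N\ge Ck^8\log k$. For large $N$ we can therefore take $k\ge c(\log N/\log\log N)^{1/8}$. For the remaining $N$ we use $\Gap(n,N)\ge1$ and decrease $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
We claim that for every $i\in\mathbb N$ there are a demand $\nu_i$ on $P\times P$ with absolutely continuous marginals, where $P\coloneqq(-3,3)^n$, and a map $U_i\in C_c^\infty(P;\RR^{m_i})$ such that
\begin{equation}\label{eq:pieces}
\nu_i[f]\le\int_P|\nabla f|\ \text{ for all }f\in C^1(\RR^n),\qquad\int\|\nabla U_i\|\le2^{-i},\qquad\nu_i[U_i]\ge i.
\end{equation}
For $n=3$ this follows from \eqref{eq:normal}, by taking $k$ large and multiplying $U$ by a constant. For $n>3$, take the product of $\nu$ with the image of Lebesgue measure on $(0,1)^{n-3}$ under the diagonal map. Multiply $U$ by a fixed cut-off function of the last $n-3$ variables that equals $1$ on $(0,1)^{n-3}$. The first inequality in \eqref{eq:pieces} follows by Fubini's theorem. The integral of the gradient grows at most by a factor depending on $n$, since $\int\|U\|\le C\int\|\nabla U\|$. This proves the claim.

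Now map $P$, by homotheties of ratios $\lambda_i$, onto pairwise disjoint cubes $P_i\subseteq[0,1]^n$. Transport $\nu_i$ and $U_i$ to $P_i$, multiplying $\nu_i$ by $\lambda_i^{n-1}$ and $U_i$ by $\lambda_i^{1-n}$. Then \eqref{eq:pieces} holds with $P_i$ in place of $P$. Choose the $\lambda_i$ so small that $\nu\coloneqq\sum_i\nu_i$ is finite. Since the cubes $P_i$ are disjoint, $\nu$ satisfies \eqref{eq:cutfun}.

If a routing $\pi$ of $\nu$ had traffic with density at most $\Theta$, we would get, for every $i$,
\[
i\le\nu[U_i]\le\int\|\nabla U_i\|\dd i_\pi\le2^{-i}\Theta,
\]
which is impossible. Finally, let the maps $U_i$ take values in disjoint sets of coordinates of $c_0$. The series $U\coloneqq\sum_iU_i$ converges absolutely in $W^{1,1}(\RR^n;c_0)$, and $\nu[U]\ge\nu_i[U_i]\ge i$ for every $i$.
\end{proof}

\subsection{Integrability of the traffic}

The routing below spreads each commodity over a region of its own size, as in the oblivious routing of meshes in \cite{MMVW}.

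\begin{proof}[Proof of Theorem \ref{thm:exp}]
In this proof constants may depend on $n$. Let $\pi$ be the distribution of the curve
\[
\gamma_\tau\coloneqq(1-\tau)\xi+\tau\xi'+\min\{\tau,1-\tau\}\,|\xi-\xi'|\,e,
\]
where $(\xi,\xi')$ is distributed according to $\nu$ and $e$ is independent and uniform in the unit ball. The speed of $\gamma$ is at most $2|\xi-\xi'|$. For $\tau\le1/2$ and $s\coloneqq2\tau|\xi-\xi'|$, the point $\gamma_\tau$ is uniform in a ball of radius $s/2$ contained in $B_s(\xi)$. The symmetric statement holds for $\tau\ge1/2$. Thus every Borel $g\ge0$ satisfies
\begin{equation}\label{eq:traffic}
\int g\dd i_\pi\le2^n\int\Big(\frac1{|B_s(\xi)|}\int_{B_s(\xi)}g\Big)\dd\mathfrak m(\xi,s),
\end{equation}
where
\[
\mathfrak m\coloneqq\int(\delta_\xi+\delta_{\xi'})\otimes\mathcal L^1|_{(0,|\xi-\xi'|)}\dd\nu(\xi,\xi').
\]

We check that $\mathfrak m$ is a Carleson measure. Given a ball $B_R(\xi_0)$, choose $f_0,\dots,f_n\in C_c^\infty(B_{3R}(\xi_0))$ with $|\nabla f_i|\le C$ as follows. The function $f_0$ equals $R$ on $B_R(\xi_0)$ and vanishes outside $B_{2R}(\xi_0)$. For $i\ge1$, the function $f_i$ equals the $i$-th coordinate of $\xi-\xi_0$ on $B_{2R}(\xi_0)$. If $\xi\in B_R(\xi_0)$, then $\min\{|\xi-\xi'|,R\}\le\sum_i|f_i(\xi)-f_i(\xi')|$ for every $\xi'$. So \eqref{eq:cutfun} gives
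\[
\mathfrak m\big(B_R(\xi_0)\times(0,R)\big)\le2\sum_{i=0}^n\nu[f_i]\le CR^n.
\]

Carleson's inequality \cite[Chapter II, \S2]{Stein} states that such a measure satisfies $\int F\dd\mathfrak m\le C\int F^*$ for all Borel $F\ge0$, where $F^*(\eta)\coloneqq\sup_{|\xi-\eta|<s}F(\xi,s)$. We apply it to the integrand in \eqref{eq:traffic}, set to zero outside $[0,1]^n\times(0,\sqrt n\,]$, which carries $\mathfrak m$. Then $F^*\le C\chi_B\,\mathcal Mg$, where $B$ is a fixed ball and $\mathcal M$ is the Hardy--Littlewood maximal operator. For $q\ge2$ and $q'\coloneqq q/(q-1)$, the maximal theorem gives
\[
\int g\dd i_\pi\le C\|\mathcal Mg\|_{L^{q'}}\le Cq\,\|g\|_{L^{q'}}.
\]
The statement follows by duality.
\end{proof}

\end{document}
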